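\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tw}{Tw}
\numberwithin{equation}{section}

\begin{document}

\title[Negative Cartan determinant]{A smooth and proper DG category with negative Cartan determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Shen and Zhang asked whether the Euler form on the numerical Grothendieck group of a smooth and proper DG category always has positive determinant. We give a counterexample over every algebraically closed field. It is obtained by gluing two copies of a DG quotient along a common localization.
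\end{abstract}

\maketitle

\noindent{\bf Conventions.}
The ground field $k$ is algebraically closed, of any characteristic. Modules are right DG modules, and their tensor products and Hom complexes are derived. Functors between categories of modules are quasi-functors. We put $K(\cC):=K_0(\Perf\cC)\otimes\BQ$. If a group $\Gamma$ acts on an abelian group $V$, then $I(V):=\sum_{\gamma\in\Gamma}(\gamma-1)V$.

\section{Introduction}

\subsection{}
The Cartan matrix of a finite-dimensional $k$-algebra of finite global dimension has determinant $\pm1$ \cite{Ei}. The Cartan determinant conjecture \cite{Za} predicts that the sign is always $+$.

The sign makes sense for every smooth and proper DG category $\cD$. The Euler form $\chi(X,Y)=\sum_i(-1)^i\dim H^i\Hom(X,Y)$ on $K(\cD)$ has equal left and right radicals, and the quotient $N(\cD)$ by this radical is finite-dimensional (see \cite[\S1]{LSZ} and the references there). The determinant $\det\chi_\cD$ of the form on $N(\cD)$ is well defined up to a nonzero rational square.

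Liu, Shen and Zhang asked whether $\det\chi_\cD>0$ for all such $\cD$ \cite[Question 1.4]{LSZ}. They proved this for $\cD=\Perf X$, where $X$ is smooth and projective and either has odd dimension or satisfies the numerical Hodge standard conjecture. So their question asks whether the Hodge index theorem, taken modulo $2$, survives in noncommutative geometry. It does not.

\subsection{Main Theorem}\label{main}
{\it Over every algebraically closed field there is a smooth and proper DG category $\cD$ with $\det\chi_\cD<0$.}

\medskip

This is an immediate consequence of \ref{sign} and \ref{example} below.

\subsection{}\label{data}
Let $Y$ be a smooth projective variety and $\cB:=\Perf Y$. Suppose we are given $g\ge1$ and autoequivalences $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\cB$ such that
\begin{equation}\label{relation}
\prod_{j=1}^g\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1}\simeq[2-4g].
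\end{equation}
Let $\Gamma$ be the group they generate. Put $V:=N(\cB)$, and let $\sigma$ be the operator on $V$ induced by the Serre functor. It commutes with $\Gamma$, so it preserves $I(V)$. We also assume that
\begin{equation}\label{section}
\text{the projection $K(\cB)\to V$ has a $\Gamma$-equivariant section.}
\end{equation}

\subsection{Theorem}\label{sign}
{\it In the situation of \ref{data} there is a smooth and proper DG category $\cD$ such that $\det\chi_\cD$ has the same sign as $\det(\sigma|I(V))$.}

\subsection{Proposition}\label{example}
{\it Let $E$ be an elliptic curve with $\End E\ne\BZ$. For a suitable even $m$, the variety $Y=E^m\times\BP^1$ admits data as in \ref{data} with $\det(\sigma|I(V))=-1$.}

\medskip

Such a curve exists over every algebraically closed field: take $y^2=x^3-x$ in characteristic $0$, and any curve defined over a finite field otherwise.

\subsection{The idea}
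We construct a degeneration over $\mathbb A^1$ of the constant family with fiber $\cB$. Its total space is smooth, and only the classes in $I(V)$ extend across the special fiber. Two such degenerations are then glued into a family over $\BP^1$. The two special fibers contribute equal factors to the determinant, so the sign comes from the pairing between the classes supported on a general fiber and $I(V)$.

The degeneration is a DG quotient, obtained by making one twisted complex contractible. Informally, it is the Fukaya category of a once-punctured surface of genus $g$ with coefficients in a local system of categories. The shift in (\ref{relation}) cancels the winding number around the puncture. No Floer theory is used in the proofs.

\subsection{Earlier work}
The DG quotient is used in the form given by Drinfeld \cite{Dr}. Without coefficients, the categories $\fa$ and $\fe$ of \S\ref{polygon} are models of the surface categories of Bocklandt \cite{Bo} and Haiden--Katzarkov--Kontsevich \cite{HKK}. Coefficients in a local system of categories belong to the theory of perverse schobers \cite{KS,Ch}. Gluing Fukaya categories of surfaces along necks goes back to Lee \cite{Le} and Pascaleff--Sibilla \cite{PS}. The facts we need about $\fa$, $\fe$ and the gluing are proved below.

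\subsection{Remark}
The category of \ref{main} has $K_{-1}\ne0$ (see \ref{negative}). So it is not geometric in Orlov's sense \cite{Or}, and it does not contradict the standard conjectures. The theorem does not decide the Cartan determinant conjecture for finite-dimensional algebras, nor its version for finite-dimensional DG algebras \cite[Question 1.3]{LSZ}.

\subsection{Structure of the article}
In \S\ref{recall} we fix notation. The gluing is described in \S\ref{double} and the degeneration in \S\ref{polygon}. The theorems stated there are proved in \S\ref{proofdouble} and \S\ref{proofpolygon}. Theorem \ref{sign} is proved in \S\ref{proofsign}, and Proposition \ref{example} in \S\ref{proofexample}.

\section{Quotients and gradings: recollections and notation}\label{recall}

\subsection{}\label{standard}
Over a smooth DG algebra, a module with finite-dimensional total cohomology is perfect. A functor between the perfect categories of two smooth and proper DG algebras has both adjoints. Hence it takes numerically trivial classes to numerically trivial classes.

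\subsection{}\label{quotient}
Let $Z$ be an object of a DG category $\cC$. Denote by $\cC/Z$ the result of freely adjoining $h:Z\to Z$ with $dh=\id_Z$. Counting the letters $h$ gives an exhaustive filtration of $\Hom_{\cC/Z}(X,X')$. It starts with $\Hom_\cC(X,X')$, and its other graded pieces are
\begin{equation}\label{bar}
\Hom(Z,X')\otimes\End(Z)^{\otimes(p-1)}\otimes\Hom(X,Z)[p],\qquad p\ge1.
\end{equation}
The category $\cC/Z$ models the Verdier quotient by $Z$ \cite[3.1, 3.4]{Dr}.

We also use the following criterion \cite[1.4]{Dr}. Let $\xi$ be an essentially surjective DG functor which kills a full subcategory $\cC'$. Then $\xi$ is a DG quotient by $\cC'$ provided that, for each $X'$, the cone of $\Hom(-,X')\to\Hom(\xi-,\xi X')$ lies in the localizing subcategory generated by $\cC'$.

If $\cC''$ is the idempotent completion of a quotient $\cC/\cC'$ of idempotent complete pretriangulated categories, there is an exact sequence \cite{Sc}
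\begin{equation}\label{Kseq}
K_0(\cC')\to K_0(\cC)\to K_0(\cC'')\to K_{-1}(\cC').
\end{equation}

\subsection{}\label{graded}
Let $F$ be the free group on the symbols $\alpha_j,\beta_j$. An {\it $F$-graded\,} DG category $\fa$ is one whose Hom complexes are graded by $F$, with $\deg(\psi\phi)=\deg\psi\cdot\deg\phi$. We adjoin formal shifts $aw$ of its objects, $w\in F$, by the rule
\[
\fa(aw,bw')_v:=\fa(a,b)_{w'vw^{-1}}.
\]
Together with cohomological shifts, this defines $a\gamma$ for $\gamma=w[i]\in F\times\BZ$. Let $\Tw\fa$ be the $F$-graded category of one-sided twisted complexes of such objects, with differentials of trivial $F$-degree.

Since $F$ is free, the autoequivalences $\alpha_j,\beta_j$ define a homotopy action of $F$ on $\cB$. We choose a DG model of $\cB$ on which this action is strict. Define $\fa\ltimes\cB$ to have objects $(a,X)$, $a\in\fa$, $X\in\cB$, and
\[
\Hom((a,X),(b,X')):=\bigoplus_{w\in F}\fa(a,b)_w\otimes\cB(wX,X').
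\]
Composition is given by $(\psi\otimes y)(\phi\otimes x)=\pm\psi\phi\otimes(y\circ w'(x))$, where $w'=\deg\psi$. One has $(aw,X)\simeq(a,wX)$. So every $Z\in\Tw\fa$ defines a functor $(Z,-):\cB\to\Perf(\fa\ltimes\cB)$, and every $F$-graded functor $\fa\to\Tw\fa'$ induces a functor $\Perf(\fa\ltimes\cB)\to\Perf(\fa'\ltimes\cB)$.

\subsection{}\label{cell}
Say that $\fa$ is a {\it finite cell category\,} if it has finitely many objects and is freely generated by a finite sequence of homogeneous morphisms, the differential of each involving only the preceding ones.

In this case $\fa\ltimes\cB$ is, after forgetting part of the differential, a tensor category over finitely many copies of $\cB$. The standard resolution of a tensor algebra presents its diagonal as a finite iterated extension of bimodules induced from invertible $\cB$-bimodules. There is one of these for each object and one for each generator. This has two consequences.

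(i) The category $\fa\ltimes\cB$ is smooth, because $\cB$ is.

(ii) If $\fa$ is also proper, then $K_0(\Perf(\fa\ltimes\cB))$ is generated by the classes of the objects $(a,X)$. Indeed, the restrictions of a perfect module $M$ to the copies of $\cB$ are perfect by \ref{standard}. Tensoring $M$ with the resolution therefore writes $M$ as a finite iterated extension of such objects.

\section{Fillings and their doubles}\label{double}

\subsection{Definition}\label{filling}
Let $B$ be a DG algebra with $\Perf B\simeq\cB$. Put $H:=H^*(B)$ and $S:=B[t,t^{-1}]$, with $\deg t=0$. A {\it filling\,} is a smooth DG algebra $R$ with a morphism $\varphi:R\to S$ such that $H^*(\varphi)$ is injective and its image $\Lambda$ satisfies
\[
tH[t]\subset\Lambda\subset H[t].
\]

\subsection{}\label{local}
Choose a cocycle $\tau\in R$ whose class maps to $t$. This class is central in $H^*(R)$. As a left or a right $R$-module, $S$ is the telescope of multiplication by $\tau$. So the functor $q:=-\otimes_RS$ satisfies
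\[
H^*(qM)=H^*(M)[\tau^{-1}].
\]
It follows that restriction $D(S)\to D(R)$ is fully faithful. Its image consists of the {\it local\,} modules, those on whose cohomology $\tau$ is invertible. The same holds for left modules.

The local modules form the right orthogonal of the perfect module $T:=\Cone(\tau:R\to R)$. So $\Ker q$ is generated by $T$. Let $\cP\subset\Perf R$ be the thick subcategory generated by $T$.

\subsection{Construction}
Let $\bar\varphi:R\to S$ be $\varphi$ followed by the involution $t\mapsto t^{-1}$. The {\it double\,} of the filling is the homotopy fiber product
\[
\cD:=\Perf R\times_{\Perf S}\Perf R,
\]
formed using $\varphi$ on the left and $\bar\varphi$ on the right. An object is a pair $(M_1,M_2)$ together with an isomorphism between the two induced $S$-modules. We write $M_{12}$ for either of them. There are exact triangles
\begin{equation}\label{MV}
\Hom_\cD(M,M')\to\bigoplus_{a=1,2}\Hom_R(M_a,M'_a)\to\Hom_S(M_{12},M'_{12}).
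\end{equation}
For example, the double of $R=B[t]$ is $\Perf(Y\times\BP^1)$.

\subsection{Theorem}\label{thmdouble}
{\it The double of a filling is equivalent to $\Perf D$ for a smooth and proper DG algebra $D$. The functor $\cD\to\Perf S$ is, up to direct summands, the quotient by $\cP\times\cP$.}

\medskip

The proof is given in \S\ref{proofdouble}.

\section{The filling defined by a polygon}\label{polygon}

\subsection{Construction}\label{construction}
Put $n:=4g$. Take $2g$ objects $X_{4j-3},X_{4j-2}$, $1\le j\le g$, and call them {\it arcs}. Define the remaining $X_i$, $1\le i\le n$, to be the formal shifts
\[
X_{4j-1}:=X_{4j-3}\,\alpha_j[1],\qquad X_{4j}:=X_{4j-2}\,\beta_j^{-1}[1].
\]
Let $\fa$ be the $F$-graded DG category whose objects are the arcs, freely generated by morphisms $\delta_{ij}:X_j\to X_i$, $i<j$, of cohomological degree $1$ and trivial $F$-degree. The differential is defined by the matrix equation $d\delta+\delta^2=0$. Thus
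\[
Z:=\Bigl(\bigoplus_{i=1}^nX_i,\ \delta\Bigr)
\]
is an object of $\Tw\fa$.

Let $\fe$ be obtained from $\fa$ by freely adjoining $h_{ij}:X_j\to X_i$, $1\le i,j\le n$, of degree $-1$ and trivial $F$-degree, with
\[
dh+\delta h+h\delta=1.
\]
In other words, we add $Z$ to $\fa$, form the quotient of \ref{quotient}, and restrict to the arcs. Both $\fa$ and $\fe$ are finite cell categories. (Order the $\delta_{ij}$ and then the $h_{ij}$ by increasing $j-i$.)

\subsection{}\label{corners}
Define $u_0,\dots,u_n\in F\times\BZ$ recursively. Put $u_0:=1$, and, writing $u=u_{4j-4}$, $\alpha=\alpha_j$, $\beta=\beta_j$, put
\begin{align*}
u_{4j-3}&:=u\alpha\beta\alpha^{-1}[2],& u_{4j-2}&:=u\alpha\beta[2],\\
u_{4j-1}&:=u\alpha[2],& u_{4j}&:=u\alpha\beta\alpha^{-1}\beta^{-1}[4].
\end{align*}
Then $u_n=c[4g]$, where $c\in F$ is the product of commutators in (\ref{relation}). We also regard the $u_i$ as autoequivalences of $\cB$. All the shifts are even, and the $F$-components of the $u_i$ generate $F$. Therefore
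\begin{equation}\label{augmentation}
\sum_{i=1}^n(u_i-u_{i-1})K_0(\cB)=I(K_0(\cB)).
\end{equation}

\subsection{Theorem}\label{thmpolygon}
{\it Assume (\ref{relation}). There are a filling $R\to S$ with $\Perf R\simeq\Perf(\fe\ltimes\cB)$ and functors $A_1,\dots,A_n:\cB\to\Perf R$ such that

{\rm (a)} the images of the maps $K_0(A_i)$ generate $K_0(\Perf R)$;

{\rm (b)} $qA_i\simeq(u_{i-1}[1]\oplus u_i)\otimes k[t,t^{-1}]$ as functors $\cB\to\Perf S$.}

\medskip

The proof is given in \S\ref{proofpolygon}.

\section{Proof of Theorem \ref{thmdouble}}\label{proofdouble}

\subsection{A generator}
Let $\widehat\cD:=D(R)\times_{D(S)}D(R)$. By (\ref{MV}) the objects of $\cD$ are compact in $\widehat\cD$. Consider $O:=(R,R)$, glued by the identity of $S$, and $T_1:=(T,0)$.

Suppose that $\Hom(T_1,M)=0$. Then $M_1$ is local, so $M_1\simeq M_{12}$, and (\ref{MV}) gives $\Hom(O,M)\simeq M_2$. If this vanishes too, then $M=0$. Hence $O\oplus T_1$ is a compact generator. So $\widehat\cD\simeq D(D)$ and $\cD\simeq\Perf D$, where $D:=\End(O\oplus T_1)$.

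The functor $\widehat\cD\to D(S)$ has a fully faithful right adjoint, and its kernel is generated by the compact objects $(T,0)$ and $(0,T)$. The last assertion of the theorem now follows from \cite[Theorem 2.1]{Ne}.

\subsection{Properness}
The space $\Lambda/t\Lambda$ is finite-dimensional, so $T$ has finite-dimensional cohomology. Hence so do the Hom complexes between $O\oplus T_1$ and $T_1$, in both directions. By (\ref{MV}), $H^*\End(O)$ is built from the kernel and cokernel of
\[
\Lambda\oplus\Lambda\to H[t,t^{-1}],\qquad(x,y)\mapsto x(t)-y(t^{-1}).
\]
Both are finite-dimensional, because $tH[t]\subset\Lambda\subset H[t]$.

\subsection{Lemma}\label{separated}
{\it $S$ is a perfect $R$-bimodule if $R$ acts through $\varphi$ on one side and through $\bar\varphi$ on the other.}

\begin{proof}
Let $C$ be the cone of the endomorphism $x\otimes y\mapsto x\tau\otimes\tau y-x\otimes y$ of the bimodule $R\otimes_kR$. It is perfect. The class of $\tau$ is central, so $\tau\otimes\tau$ acts as the identity on the kernel and on the cokernel of the induced map in cohomology. Thus $C$ is local on both sides, and
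\[
C\simeq S\otimes_RC\otimes_RS\simeq S\otimes_{k[t,t^{-1}]}S=(B\otimes_kB)[t,t^{-1}].
\]
Since $B$ is smooth, $S=B[t,t^{-1}]$ lies in the thick subcategory generated by this bimodule.
\end{proof}

\subsection{Smoothness}
For $a\in\{1,2,12\}$ let $D_a$ be the endomorphism algebra of the $a$-th component of $O\oplus T_1$. These algebras are Morita equivalent to $R$, $R$ and $S$. The projections of $\widehat\cD$ are the functors $-\otimes_DD_a$.

The right adjoint of the first projection is $M\mapsto(M,qM)$, and similarly for the second. So $D_a\otimes_DD_b$ is $D_a$ if $a=b$, and is $D_{12}$ otherwise. In all cases it is a perfect $(D_a,D_b)$-bimodule. For $a=b\in\{1,2\}$ this is the smoothness of $R$. For $\{a,b\}=\{1,2\}$ it is Lemma \ref{separated}. The other cases follow by extension of scalars.

By (\ref{MV}) there is a triangle of bimodules $D\to D_1\oplus D_2\to D_{12}$. Hence every $D$-bimodule $L$ is, functorially, a finite homotopy limit of the bimodules $L_{ab}:=D_a\otimes_DL\otimes_DD_b$. By adjunction,
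\[
\Hom_{D\text{-}D}(D,L_{ab})=\Hom_{D_a\text{-}D_b}(D_a\otimes_DD_b,L_{ab}).
\]
The right-hand side commutes with direct sums in $L$. So $D$ is a compact bimodule.\hfill\qedsymbol

\section{Proof of Theorem \ref{thmpolygon}}\label{proofpolygon}

\subsection{The boundary functor}\label{rho}
Let $\fc$ be the $F$-graded category with one object $U$ and $\End U=k[s]$, where $s$ has $F$-degree $c^{-1}$ and cohomological degree $2-4g$. Define $\fs$ in the same way using $k[s,s^{-1}]$, and put $t:=s^{-1}$.

We define an $F$-graded functor $\rho:\fa\to\Tw\fc$. On objects,
\[
\rho(X_i):=Uu_{i-1}[1]\oplus Uu_i.
\]
Call the first summand the {\it exit\,} of $X_i$ and the second its {\it entrance}. The formula is compatible with the shifts in \ref{construction} because of the identities
\begin{align*}
u_{4j-1}&=u_{4j-4}\alpha_j[2],& u_{4j-2}&=u_{4j-3}\alpha_j,\\
u_{4j}&=u_{4j-3}\beta_j^{-1}[2],& u_{4j-1}&=u_{4j-2}\beta_j^{-1}.
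\end{align*}
They show, more precisely, that the shifts interchange exits and entrances.

On morphisms, $\rho(\delta_{i,i+1})$ maps the exit of $X_{i+1}$ identically to the entrance of $X_i$. The map $\rho(\delta_{1n})$ is $s$, going from the entrance $Uc[4g]$ of $X_n$ to the exit $U[1]$ of $X_1$. All other components, and all other $\rho(\delta_{ij})$, are zero. Then $\rho(\delta)^2=0$, so $\rho$ is a DG functor.

The object $\rho(Z)$ is the direct sum of $n-1$ cones of identity maps and a shift of $\Cone(s)$. Over $\fs$ it has an obvious contraction. Sending $h$ to this contraction extends $\rho$ to an $F$-graded functor $\bar\rho:\fe\to\Tw\fs$. Up to sign, $\bar\rho(h_{n1})$ is the map $t$ from the exit of $X_1$ to the entrance of $X_n$.

\subsection{}\label{paths}
In \ref{paths}--\ref{computation} we forget the $F$-grading. For an arc $A$, call the two summands of $\rho(A)$ its {\it ends}. There are $n$ ends in all. Each is the exit of exactly one $X_i$ and the entrance of exactly one $X_{i'}$. Regard $\delta_{i,i+1}$ as an arrow from one end to another.

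Start at the entrance of $X_{4j}$, which is the exit of $X_{4j-2}$. The arrows
\[
\delta_{4j-3,4j-2},\qquad\delta_{4j-2,4j-1},\qquad\delta_{4j-1,4j}
\]
lead in turn to the entrances of $X_{4j-3}$, $X_{4j-2}$ and $X_{4j-1}$. The last of these is the exit of $X_{4j-3}$. If $j>1$, the next arrow leads to the entrance of $X_{4j-4}$. So the arrows form a single path through all the ends. It begins at the entrance of $X_n$ and finishes at the exit of $X_1$.

Number the ends $1,\dots,n$ along this path. Then
\[
\End\Bigl(\bigoplus_A\rho(A)\Bigr)=M_n(k[s]),
\]
the arrows are the matrix units $e_{l+1,l}$ up to sign, and $\bar\rho(h_{n1})=\pm te_{1n}$.

Consider the quiver whose vertices are the arcs and whose arrows are the $\delta_{i,i+1}$. Let $\Lambda_0$ be its path algebra modulo the relations $\delta_{i-1,i}\delta_{i,i+1}=0$. A quadratic monomial algebra is Koszul \cite{Pr}, and $\fa$ is the cobar construction of the Koszul dual coalgebra of $\Lambda_0$. Hence $\fa\to\Lambda_0$ is a quasi-isomorphism.

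The nonzero paths of positive length in $\Lambda_0$ are the segments of the path just described. So $\rho$ embeds $H^*(\fa)=\Lambda_0$ in $M_n(k)$. The image is spanned by the $e_{ll'}$ with $l>l'$ and by the idempotents of the arcs.

\subsection{Lemma}\label{excision}
{\it For every arc $A$ the maps
\[
\Hom(Z,A)\to\Hom(\rho Z,\rho A),\qquad\Hom(A,Z)\to\Hom(\rho A,\rho Z)
\]
are quasi-isomorphisms. Consequently so is $\End Z\to\End\rho Z$.}

\begin{proof}
We may compute $\Hom(Z,A)$ over $\Lambda_0$. It is the complex
\[
\Hom(X_1,A)\to\Hom(X_2,A)\to\dots\to\Hom(X_n,A),
\]
whose maps are composition with the $\delta_{i,i+1}$.

Divide the basis of $\Hom(X_i,A)$ into two parts. The first consists of the paths starting at the entrance of $X_i$, including the identity if $X_i$ is a shift of $A$. The second consists of the paths of positive length starting at the exit of $X_i$. The differential kills the second part. For $i<n$ it maps the first part bijectively onto the second part for $i+1$. The second part is empty for $i=1$, because the exit of $X_1$ is the last end.

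So the cohomology has as a basis the first part for $i=n$. This consists of two elements, the paths from end $1$ to the two ends of $A$. On the other hand, $\rho Z$ is homotopy equivalent to the cone of $s$ from end $1$ to end $n$. Hence
\[
H^*\Hom(\rho Z,\rho A)=\Hom(\text{end }1,\rho A)/s.
\]
Our two elements map to a basis of this space.

The second assertion is proved by the same argument with arrows reversed. The surviving classes are then the two paths from the ends of $A$ to end $n$. The last assertion follows because $Z$ is a twisted complex of arcs.
\end{proof}

\subsection{Lemma}\label{computation}
{\it The functor $\bar\rho$ identifies $H^*(\fe)$ with the subalgebra $\Lambda_0\oplus tM_n(k[t])$ of $M_n(k[t,t^{-1}])$.}

\begin{proof}
By \ref{quotient}, the Hom complexes over $\fs$ are those of the DG quotient by $\rho Z$. Compare the filtrations (\ref{bar}) for $Z$ and for $\rho Z$. Lemma \ref{excision} shows that the square
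\[
\begin{array}{ccc}
\fa&\longrightarrow&\fe\\
\downarrow&&\downarrow\\
M_n(k[s])&\longrightarrow&M_n(k[s,s^{-1}])
\end{array}
\]
is homotopy Cartesian. So there is a long exact sequence made of the maps
\[
H^*(\fa)\to H^*(\fe)\to M_n(k[s,s^{-1}])/M_n(k[s]).
\]

The $(n,1)$ entry of $\delta h+h\delta$ is zero, so $h_{n1}$ is closed. Therefore the image of $H^*(\fe)$ in $M_n(k[t,t^{-1}])$ contains $\Lambda_0$ and $te_{1n}$. These generate the algebra $\Lambda_0\oplus tM_n(k[t])$. In particular the second map above is surjective, and the long exact sequence reduces to
\[
0\to\Lambda_0\to H^*(\fe)\to M_n(k[s,s^{-1}])/M_n(k[s])\to0.
\]
Since $\Lambda_0$ embeds in $M_n(k)$, the lemma follows.
\end{proof}

\subsection{}\label{coefficients}
Now we introduce the coefficients. An isomorphism (\ref{relation}) turns $s$ into a degree $0$ endomorphism of the functor $(U,-):\cB\to\Perf(\fc\ltimes\cB)$. So this functor extends to $\cB\otimes k[s]$.

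The complex $\Hom((U,X),(U,X'))$ is $\bigoplus_{j\ge0}s^j\otimes\cB(c^{-j}X,X')$, and the extended functor maps $\cB(X,X')s^j$ quasi-isomorphically to the $j$-th summand. The same applies to $\fs$. Hence
\[
\Perf(\fc\ltimes\cB)\simeq\Perf(Y\times\mathbb A^1),\qquad
\Perf(\fs\ltimes\cB)\simeq\Perf(Y\times\mathbb G_m).
\]

Choose a classical generator $G$ of $\cB$. Put $P:=\bigoplus_A(A,G)$, the sum being over the arcs, and let $R:=\End P$ in $\Perf(\fe\ltimes\cB)$. The object $P$ is a generator, so $R$ is smooth by \ref{cell}(i).

The image of $P$ under $\bar\rho$ is $Q\otimes k[t,t^{-1}]$, where $Q$ is a sum of $n$ translates of $G$ by autoequivalences, one for each end. Put $B:=\End Q$. After replacing $R$ by a cofibrant model we get a morphism $\varphi:R\to B[t,t^{-1}]$.

The embedding in Lemma \ref{computation} preserves the $F$-grading, and its image lies between $tM_n(k[t])$ and $M_n(k[t])$. Tensoring the component of degree $w$ with $H^*\cB(wG,G)$ and summing over $w$, we see that $\varphi$ is a filling. Put $A_i:=(X_i,-)$. Property (b) holds by the definition of $\rho$.

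\subsection{}
It remains to prove (a). Let $\mathcal Z\subset\Perf(\fa\ltimes\cB)$ be the thick subcategory generated by the objects $(Z,X)$, $X\in\cB$. These objects become contractible over $\fe$.

By (\ref{bar}), the cone of $\fa(-,A)\to\fe(-,A)$ is filtered by direct sums of shifts of the module represented by $Z$. Therefore the corresponding cone for $(A,X)$ is filtered by direct sums of modules represented by objects of $\mathcal Z$. By the criterion of \ref{quotient}, $\Perf(\fe\ltimes\cB)$ is the idempotent completion of $\Perf(\fa\ltimes\cB)/\mathcal Z$.

Lemma \ref{excision} and \ref{coefficients} identify $\mathcal Z$ with the category of perfect complexes on $Y\times\mathbb A^1$ supported on $Y\times\{0\}$. As $Y\times\mathbb A^1$ is regular, $K_{-1}(\mathcal Z)=0$. By (\ref{Kseq}) the map
\[
K_0(\Perf(\fa\ltimes\cB))\to K_0(\Perf R)
\]
is surjective. The category $\fa$ is proper by \ref{paths}, so (a) follows from \ref{cell}(ii).\hfill\qedsymbol

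\section{Proof of Theorem \ref{sign}}\label{proofsign}

\subsection{}\label{restriction}
Let $\cD$ be the double of the filling from Theorem \ref{thmpolygon}. It is smooth and proper by Theorem \ref{thmdouble}.

Restriction to $t=1$ identifies $K(S)=K_0(Y\times\mathbb G_m)\otimes\BQ$ with $K(\cB)$. So $M\mapsto M_{12}$ defines a map $r:K(\cD)\to K(\cB)$.

A constant family is invariant under $t\mapsto t^{-1}$. Hence \ref{thmpolygon}(b) lets us glue two copies of $A_i$ to a functor $\tilde A_i:\cB\to\cD$, and $r\tilde A_i=u_i-u_{i-1}$ on $K(\cB)$. By \ref{thmpolygon}(a) and (\ref{augmentation}), the image of $r$ is exactly $I(K(\cB))$.

\subsection{The fiber classes}
For $X\in\cB$ let $X_\bullet$ be the $S$-module $X\otimes k[t,t^{-1}]/(t-1)$. Its restriction along $\varphi$ or $\bar\varphi$ is local, and is perfect by \ref{standard}. So $f(X):=(X_\bullet,X_\bullet)$ is an object of $\cD$.

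For every $R$-module $M$ one has $\Hom_R(M,X_\bullet)=\Hom_S(qM,X_\bullet)$ by adjunction. One also has $\Hom_R(X_\bullet,M)=\Hom_S(X_\bullet,qM)$. Indeed, $X_\bullet$ lies in the thick subcategory generated by $\Cone(\tau-1:R\to R)$, and $\tau-1$ is invertible on the cohomology of $\Cone(M\to qM)$, which is $\tau$-torsion.

Thus (\ref{MV}) reduces Hom complexes to and from $f(X)$ to Hom complexes over $S$. The Koszul resolution of the divisor $t=1$ then gives, for $x\in K(\cD)$ and $v\in K(\cB)$,
\begin{equation}\label{pairing}
\chi(x,fv)=\chi(rx,v),\qquad\chi(fv,x)=-\chi(v,rx),\qquad rfv=0.
\end{equation}
So $r$ and $f$ descend to maps $r:N(\cD)\to V$ and $f:V\to N(\cD)$. The image of the first is $I(V)$.

The group $\Gamma$ preserves $\chi$, so $V^\Gamma$ is both the left and the right orthogonal of $I(V)$. By (\ref{pairing}), $\Ker f=V^\Gamma$. Hence $fV$ has dimension $d:=\dim I(V)$.

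Put $N_0:=\Ker(r:N(\cD)\to V)$. By (\ref{pairing}), $N_0$ contains $fV$ and is both its left and its right orthogonal. So $\chi$ induces a nondegenerate form on $N_0/fV$.

\subsection{Lemma}\label{square}
{\it The determinant of the form on $N_0/fV$ is positive.}

\begin{proof}
Use (\ref{section}) to write $K(\cB)=V'\oplus K^0$, where $K^0$ is the numerically trivial part and both summands are $\Gamma$-stable. Let $x\in K(\cD)$ represent an element of $N_0$, so that $rx\in K^0$.

By \ref{thmpolygon}(a), the first component of $x$ has the form $\sum_iA_i(v_i'+v_i^0)$ with $v_i'\in V'$ and $v_i^0\in K^0$. Taking the $K^0$-component of $rx$, we get
\[
rx=\sum_i(u_i-u_{i-1})v_i^0.
\]
The class $\sum_i\tilde A_i(v_i^0)$ is numerically trivial by \ref{standard}. Subtracting it, we may assume that $rx=0$ in $K(\cB)$. Then $x$ comes from $K(\cP)\oplus K(\cP)$ by Theorem \ref{thmdouble} and (\ref{Kseq}).

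So $K(\cP)\oplus K(\cP)\to N_0/fV$ is surjective. By (\ref{MV}) the two copies of $\cP$ are orthogonal in both directions, and they carry the same Euler form. The kernel of the surjection is the radical of this orthogonal sum. Hence $N_0/fV$ is the orthogonal sum of two isometric spaces, and its determinant is a square.
\end{proof}

\subsection{}
Choose $v_1,\dots,v_d\in V$ giving a basis of $V/V^\Gamma$. Choose $x_1,\dots,x_d\in N(\cD)$ such that the $w_i:=rx_i$ form a basis of $I(V)$. The $fv_i$, a lift of a basis of $N_0/fV$, and the $x_i$ together form a basis of $N(\cD)$.

By (\ref{pairing}) the Gram matrix in this basis is
\[
\begin{pmatrix}0&0&-C\\0&G_0&*\\C'&*&*\end{pmatrix},\qquad
C=(\chi(v_i,w_j)),\quad C'=(\chi(w_i,v_j)),
\]
where $G_0$ is the Gram matrix of $N_0/fV$. Its determinant is
\[
(-1)^d\det(-C)\det C'\det G_0=\det C\det C'\det G_0.
\]
Serre duality says that $\chi(w,v)=\chi(v,\sigma w)$. So $\det C'=\det C\cdot\det(\sigma|I(V))$, and
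\[
\det\chi_\cD=(\det C)^2\cdot\det G_0\cdot\det(\sigma|I(V)).
\]
The theorem now follows from Lemma \ref{square}.\hfill\qedsymbol

\subsection{Remark}\label{negative}
The second projection $\cD\to\Perf R$ and the functor $q:\Perf R\to\Perf S$ are both quotients by $\cP$ up to direct summands. So there is a Mayer--Vietoris sequence
\[
K_0(\Perf R)\oplus K_0(\Perf R)\to K_0(\Perf S)\to K_{-1}(\cD).
\]
It embeds $K_0(Y)/I(K_0(Y))$ in $K_{-1}(\cD)$. Therefore $K_{-1}(\cD)\ne0$ whenever $V^\Gamma\ne0$. In that case $\cD$ is not an admissible subcategory of $\Perf X$ for any smooth projective $X$.

\section{Proof of Proposition \ref{example}}\label{proofexample}

\subsection{}
Let $a$ and $b$ be the spherical twists of $\Perf E$ by the skyscraper sheaf at $0$ and by $\mathcal O_E$. Thus $a$ is tensoring by $\mathcal O_E(0)$. By \cite[\S3d]{ST},
\begin{equation}\label{braid}
aba\simeq bab,\qquad(ab)^6\simeq[2].
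\end{equation}
On $\Perf E^m$ let $a_i,b_i$ denote these functors acting in the $i$-th factor. For $m\ge2$ let $\Gamma_m$ be the group of isomorphism classes of autoequivalences generated by $a_1$, $b_1$ and the automorphism group $SL_m(\BZ)$ of $E^m$. It contains all the $a_i$ and $b_i$, since they are conjugate to $a_1$ and $b_1$ under $SL_m(\BZ)$.

\subsection{Lemma}\label{commutator}
{\it The shift $[2]$ lies in the commutator subgroup of $\Gamma_2$.}

\begin{proof}
Write the abelianization additively. By (\ref{braid}), $a_1=b_1$ and $[2]=12a_1$ there.

For a primitive $v\in\BZ^2$, let $L_v$ be the pullback of $\mathcal O_E(0)$ along the corresponding homomorphism $E^2\to E$. Tensoring by $L_v$ is conjugate to $a_1$ under $SL_2(\BZ)$. The theorem of the cube gives
\[
L_{(1,1)}\otimes L_{(1,-1)}\simeq L_{(1,0)}^2\otimes L_{(0,1)}^2.
\]
So $2a_1=4a_1$. Hence $2a_1=0$ and $[2]=0$.
\end{proof}

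\subsection{The choice of the data}
By Lemma \ref{commutator}, $[-2]$ is a product of $g_0$ commutators in $\Gamma_2$ for some $g_0$. Put
\[
g:=g_0+5,\qquad m:=4g-2.
\]
Write $E^m=(E^2)^{m/2}$ and take the external tensor product of $m/2$ copies of this relation. It expresses $[-m]=[2-4g]$ as a product of $g_0$ commutators in $\Gamma_m$. Extend all these functors to $Y=E^m\times\BP^1$ by the identity on $\BP^1$. This defines $\alpha_j,\beta_j$ for $j\le g_0$.

For the remaining five values of $j$ put $\beta_j:=\id$. Let the corresponding $\alpha_j$ be $a_1$, $b_1$, two elements generating $SL_m(\BZ)$, and tensoring by $\mathcal O_{\BP^1}(1)$. Then (\ref{relation}) holds, and $\Gamma$ is generated by $\Gamma_m$ and $\mathcal O_{\BP^1}(1)$.

\subsection{}
To check (\ref{section}) we use O'Sullivan's theorem \cite{OS}. It says that the rational Chow ring of an abelian variety has a subring, that of the symmetrically distinguished cycles, which maps isomorphically onto the ring of cycles modulo numerical equivalence. This subring contains the symmetric divisor classes. It is stable under pullback and pushforward along homomorphisms.

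Identify $K(\Perf E^m)$ with the rational Chow ring by the Chern character. Then $a_1$ is multiplication by the exponential of a symmetric divisor. Also $b_1=1-\pi^*\pi_*$, where $\pi:E^m\to E^{m-1}$ forgets the first coordinate. So $\Gamma_m$ preserves O'Sullivan's subring. Tensoring this subring with $K(\Perf\BP^1)$ gives the required section.

\subsection{Lemma}\label{odd}
{\it Put $V_0:=N(\Perf E^m)$. The dimension of $V_0^{\Gamma_m}$ is odd.}

\begin{proof}
Choose a prime $\ell$ invertible in $k$, and put $W:=H^1(E,\BQ_\ell)$. Then $H^*(E^m)=\bigwedge^*(\BQ_\ell^m\otimes W)$; we ignore Tate twists. The space $V_0\otimes\BQ_\ell$ is the span of the algebraic classes modulo the radical of the cup product on this span \cite[3.2.7.1]{An}.

The group $SL_m(\BZ)$ is Zariski dense in $SL_m$, so it acts semisimply. By Cauchy's formula its invariants in $H^*(E^m)$ are $H^0\oplus M\oplus H^{2m}$, where
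\[
M=\Sym^mW\subset W^{\otimes m}\subset H^m(E^m).
\]
Both $a_1$ and $b_1$ fix $W^{\otimes m}$ pointwise. Moreover $a_1$ fixes the point class, and $(a_1-1)(1)$ is numerically nonzero. Likewise $b_1$ fixes $1$, and $(b_1-1)(\mathrm{pt})$ is numerically nonzero. So $V_0^{\Gamma_m}$ consists of the $SL_m(\BZ)$-invariant numerical classes of codimension $m/2$. After tensoring with $\BQ_\ell$ it is a subquotient of $M$.

Choose $\psi\in\End E\setminus\BZ$. Its eigenvalues $\lambda,\bar\lambda$ on $W$ are conjugate imaginary quadratic numbers. Adding an integer to $\psi$, we may assume that $\lambda/\bar\lambda$ is not a root of unity. Let $e,\bar e$ be eigenvectors over $\overline{\BQ}_\ell$.

The diagonal action of $\psi$ on $E^m$ preserves the rational vector space $V_0^{\Gamma_m}$. Its eigenvalues on $M$ are the distinct numbers $\lambda^i\bar\lambda^{m-i}$, and only the one with $i=m/2$ is rational. The irrational eigenvalues on $V_0^{\Gamma_m}$ occur in conjugate pairs. So it suffices to show that the eigenvalue with $i=m/2$ occurs.

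Let $\bar\psi$ be the dual isogeny, and let $\theta\in W\otimes W$ be the middle K\"unneth component of the graph of $\psi-\bar\psi$. It is an algebraic class. It is a nonzero multiple of $e\otimes\bar e+\bar e\otimes e$, because $\psi-\bar\psi$ is nonzero, diagonal and traceless on $W$. Put
\[
\mu:=\sum_{p\in S_m}\operatorname{sgn}(p)\,p^*(\theta^{\boxtimes m/2}).
\]
The signs cancel the Koszul signs. So $\mu$ is an algebraic class in $M$, and it is a nonzero multiple of the monomial $(e\bar e)^{m/2}$.

The cup product on $M$ is nondegenerate and pairs $e^i\bar e^{m-i}$ only with $e^{m-i}\bar e^i$. Thus $\mu^2\ne0$. So $\mu$ is numerically nonzero, and it has the required eigenvalue.
\end{proof}

\subsection{}
We have $V=V_0\otimes N(\Perf\BP^1)$, so $\dim V$ is even. The invariants of $\mathcal O_{\BP^1}(1)$ in $N(\Perf\BP^1)$ are spanned by the point class. Hence $V^\Gamma=V_0^{\Gamma_m}\otimes[\mathrm{pt}]$, which has odd dimension by Lemma \ref{odd}. Therefore
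\[
\dim I(V)=\dim V-\dim V^\Gamma
\]
is odd.

The Serre functor of $Y$ is $\otimes\,\omega_Y[m+1]$, and $m+1$ is odd. So $-\sigma$ is unipotent, and
\[
\det(\sigma|I(V))=(-1)^{\dim I(V)}=-1.
\]
This proves Proposition \ref{example}, and with it Theorem \ref{main}.\hfill\qedsymbol

\begin{thebibliography}{HKK}

\bibitem[An]{An} Y.~Andr\'e, {\it Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem[Bo]{Bo} R.~Bocklandt, {\it Noncommutative mirror symmetry for punctured surfaces}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Ch]{Ch} M.~Christ, {\it Ginzburg algebras of triangulated surfaces and perverse schobers}, Forum Math. Sigma 10 (2022).

\bibitem[Dr]{Dr} V.~Drinfeld, {\it DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem[Ei]{Ei} S.~Eilenberg, {\it Algebras of cohomologically finite dimension}, Comment. Math. Helv. 28 (1954).

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov, M.~Kontsevich, {\it Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

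\bibitem[KS]{KS} M.~Kapranov, V.~Schechtman, {\it Perverse schobers}, arXiv:1411.2772.

\bibitem[Le]{Le} H.~Lee, {\it Homological mirror symmetry for open Riemann surfaces from pair-of-pants decompositions}, arXiv:1608.04473.

\bibitem[LSZ]{LSZ} Y.~Liu, Y.~Shen, Z.~Zhang, {\it Cartan determinants in algebraic geometry}, arXiv:2609.29598.

\bibitem[Ne]{Ne} A.~Neeman, {\it The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Or]{Or} D.~Orlov, {\it Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[OS]{OS} P.~O'Sullivan, {\it Algebraic cycles on an abelian variety}, J. Reine Angew. Math. 654 (2011).

\bibitem[PS]{PS} J.~Pascaleff, N.~Sibilla, {\it Fukaya categories of higher-genus surfaces and pants decompositions}, arXiv:2103.03366.

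\bibitem[Pr]{Pr} S.~Priddy, {\it Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970).

\bibitem[Sc]{Sc} M.~Schlichting, {\it Negative $K$-theory of derived categories}, Math. Z. 253 (2006).

\bibitem[ST]{ST} P.~Seidel, R.~Thomas, {\it Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem[Za]{Za} D.~Zacharia, {\it On the Cartan matrix of an Artin algebra of global dimension two}, J. Algebra 82 (1983).

\end{thebibliography}

\end{document}
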